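\documentclass[11pt, reqno]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathop{{\rm Aut}}}
\newcommand{\id}{{\sf id}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}

\numberwithin{equation}{section}

\begin{document}
\title[A direct solution of the Loewner PDE]{A direct solution of the Loewner PDE in complete hyperbolic starlike domains of $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Arosio, Bracci and Wold on univalent $\C^N$-valued solutions of the Loewner PDE in complete hyperbolic starlike domains. An explicit identity and a differential inequality replace the theorems of Docquier--Grauert and Anders\'en--Lempert, and no abstract manifold is needed.
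\end{abstract}

\maketitle

\section{Introduction}

Loewner's differential equations go back to \cite{Loewner}, and took their classical form in the unit disc in the work of P. P. Kufarev \cite{Kufarev} and Ch. Pommerenke \cite{Pommerenke}. Their study in the unit ball of $\C^N$ was begun by J. Pfaltzgraff \cite{Pf} and continued by I. Graham, H. Hamada and G. Kohr \cite{GHK}, among many others.

The theory without normalizations is more recent. The Loewner ODE on complete hyperbolic manifolds was solved in \cite{BCD,AB}, and the Loewner PDE in the disc in \cite{CDG}. In higher dimension L. Arosio, F. Bracci, Hamada and Kohr \cite{ABHK} found univalent solutions of the PDE whose target is an abstract manifold, the {\sl Loewner range}. Arosio, Bracci and E. F. Wold \cite{ABW} embedded this manifold in $\C^N$ when the domain is starlike. They exhaust it by copies of the domain, prove that consecutive copies form Runge pairs by the Docquier--Grauert theorem \cite{DG}, and embed the union by the Anders\'en--Lempert theorem \cite{AL}. Larger classes of domains were treated by Hamada \cite{Hamada}, by S. Chatterjee and S. Gorai \cite{CG}, and by Gorai and G. Paul \cite{GP}, again through the Loewner range and theorems of Anders\'en--Lempert type.

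In this note we reprove the result of \cite{ABW} without the Loewner range and without invoking either theorem. The vector field of the equation is defined on the whole domain, so it can be approximated by polynomials. A Gronwall argument then shows that its flow can be undone, up to a small error, by automorphisms of $\C^N$. This property survives a sufficiently fast limit, and it gives univalence and the Runge property at the same time. Like \cite{ABW}, we start from the solution of the Loewner ODE. Everything else is proved below or is textbook material. The ideas we borrow are credited in Remarks \ref{credit1} and \ref{credit2}.

With the terminology of Section \ref{theory}, the statement is the following:

\begin{theorem}[Arosio--Bracci--Wold]\label{main}
Let $G$ be a Herglotz vector field of order $d\in[1,+\infty]$ on a complete hyperbolic starlike domain $D\subset\C^N$, $N\geq 1$. The Loewner PDE
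\begin{equation}\label{PDE}
\frac{\de f_t}{\de t}(z)=-df_t(z)G(z,t),\quad \mbox{a.a. } t\geq 0,\ \forall z\in D,
\end{equation}
has a solution $(f_t\colon D\to\C^N)$ of order $d$ such that every $f_t$ is univalent and the domain $R:=\bigcup_{t\geq 0}f_t(D)$ is Runge and Stein. Every solution $(g_t\colon D\to\C^N)$ can be written as $g_t=\Phi\circ f_t$ with $\Phi\colon R\to\C^N$ holomorphic.
\end{theorem}

\section{Background from Loewner theory}\label{theory}

Nothing in this section is new. Throughout the paper $D\subset\C^N$ is a domain, and $(K_n)_{n\geq 0}$ is an increasing sequence of nonempty compact subsets of $D$ whose interiors cover $D$. We write $\|g\|_K:=\sup_{z\in K}\|g(z)\|$ and $G_t:=G(\cdot,t)$.

\begin{definition}
Let $d\in[1,+\infty]$. We call $G\colon D\times\R^+\to\C^N$ a {\sl Herglotz vector field of order $d$} if
\begin{itemize}
\item[(i)] $G$ is holomorphic in $z$ and measurable in $t$,
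\item[(ii)] for each $T>0$ and each compact $K\subset D$ there is $C_{T,K}\in L^d([0,T],\R^+)$ with $\|G_t\|_K\leq C_{T,K}(t)$ for a.a. $t\in[0,T]$,
\item[(iii)] for a.a. $t$ the flow of $G_t$ exists in $D$ for all positive times.
\end{itemize}
A family $(g_t\colon D\to\C^N)_{t\geq s}$ of holomorphic mappings has {\sl order $d$} if for each $T>s$ and each compact $K\subset D$ there is $c_{T,K}\in L^d([s,T],\R^+)$ with
$$\|g_t-g_u\|_K\leq\int_u^t c_{T,K}(\xi)\,d\xi,\quad s\leq u\leq t\leq T.$$
\end{definition}

We quote the solution of the Loewner ODE from \cite{BCD,AB}. For joint continuity and univalence see \cite[Lemma 2]{BCD} and \cite[Proposition 2.3]{ABHK}.

\begin{theorem}\label{ODE}
Let $G$ be a Herglotz vector field of order $d$ on a complete hyperbolic domain $D$. There are univalent mappings $\vp_{s,t}\colon D\to D$, $0\leq s\leq t$, jointly continuous in $(s,t,z)$, such that
\begin{equation}\label{evolution}
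\vp_{s,s}=\id,\quad \vp_{s,t}=\vp_{u,t}\circ\vp_{s,u},\quad s\leq u\leq t.
\end{equation}
Each family $(\vp_{s,t})_{t\geq s}$ has order $d$, and for fixed $s$ and $z$ one has $\frac{\de}{\de t}\vp_{s,t}(z)=G_t(\vp_{s,t}(z))$ for a.a. $t\geq s$.
\end{theorem}

One calls $(\vp_{s,t})$ the {\sl evolution family} of $G$. For the rest of this section $D$ and $G$ are as in Theorem \ref{ODE}, and $Z$ is a countable dense subset of $D$.

\begin{lemma}\label{vitali}
If $(g_t)$ has order $d$, then for a.a. $t$ the limit $\dot g_t:=\lim_{h\to0}(g_{t+h}-g_t)/h$ exists uniformly on compacta of $D$.
\end{lemma}
\begin{proof}
Almost every $t$ is a point of differentiability of all the curves $u\mapsto g_u(z)$, $z\in Z$, and a Lebesgue point of all the functions $c_{n,K_n}$, $n>t$. For such $t$ the difference quotients converge on $Z$ and stay bounded on each $K_n$ as $h\to0$. Now apply Vitali's theorem.
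\end{proof}

In particular, identifying the limit on $Z$, we get for each $s$ and a.a. $t>s$
\begin{equation}\label{expansion}
\vp_{s,t+h}=\vp_{s,t}+h\,G_t\circ\vp_{s,t}+o(h)\quad\mbox{uniformly on compacta.}
\end{equation}

\begin{definition}
A {\sl solution} of the Loewner PDE is a family $(g_t\colon D\to\C^N)_{t\geq0}$ of holomorphic mappings, continuous in $t$ for the compact-open topology, such that for each $z\in D$ the curve $t\mapsto g_t(z)$ is locally absolutely continuous and has derivative $-dg_t(z)G_t(z)$ almost everywhere.
\end{definition}

The PDE is equivalent to a functional equation (cf. \cite{ABHK,ABW}). We include the proof.

\begin{prop}\label{equivalence}
A family $(g_t\colon D\to\C^N)_{t\geq0}$ of holomorphic mappings is a solution if and only if
\begin{equation}\label{functional}
g_s=g_t\circ\vp_{s,t},\quad 0\leq s\leq t.
\end{equation}
In that case it has order $d$, and it satisfies \eqref{PDE} outside a null set of times independent of $z$.
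\end{prop}
\begin{proof}
We first check that either condition implies order $d$. Fix $K$ and $T$, and let $0\leq s\leq t\leq T$. For a solution, $\|dg_t(z)\|$ has a bound $M$ on $K\times[0,T]$, and integration gives $\|g_s-g_t\|_K\leq M\int_s^tC_{T,K}$. If instead \eqref{functional} holds, the mappings $g_t=g_T\circ\vp_{t,T}$ form a locally bounded family. By the Cauchy estimates they have a common Lipschitz constant $M$ on the compact set $L:=\bigcup_{0\leq s\leq t\leq T}\vp_{s,t}(K)$. Hence $\|g_s-g_t\|_K=\|g_t\circ\vp_{s,t}-g_t\|_K\leq M\int_s^tC_{T,L}$.

Now let $(g_t)$ have order $d$ and fix $s$. The $g_t$ are Lipschitz on compacta, locally uniformly in $t$, so $t\mapsto g_t(\vp_{s,t}(z))$ is locally absolutely continuous. By Lemma \ref{vitali} and \eqref{expansion}, for a.a. $t>s$ and all $z\in D$,
$$\frac{\de}{\de t}\big[g_t(\vp_{s,t}(z))\big]=H_t(\vp_{s,t}(z)),\qquad H_t:=\dot g_t+dg_t\,G_t.$$
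If $(g_t)$ is a solution, then for a.a. $t$ the holomorphic mapping $H_t$ vanishes on $Z$, hence on $D$, and \eqref{functional} follows. If \eqref{functional} holds, take $s=0$. For a.a. $t$ the mapping $H_t$ vanishes on the open set $\vp_{0,t}(D)$, hence on $D$, and this is \eqref{PDE}.
\end{proof}

\section{The inversion problem}

If the $\vp_{s,t}$ were automorphisms of $\C^N$, then $g_t=\vp_{0,t}^{-1}$ would solve \eqref{functional}. In this section we show that approximate inverses are enough.

A domain of $\C^N$ is {\sl Runge} if each holomorphic function on it is a limit of polynomials (equivalently, of entire functions), uniformly on compacta.

\begin{remark}\label{starlike}
Starlike domains are Runge \cite{ElKasimi}. The classical summation argument of Borel and Okada proves this quickly. Let $D$ be starlike about $0$, let $g\in\mathcal O(D)$ and let $K\subset D$ be compact. Take a closed rectangle $U\subset\C$, containing $[0,1]$ in its interior, such that $U\cdot K\subset D$. Then
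$$g(z)=\frac1{2\pi i}\int_{\de U}\frac{g(\zeta z)}{\zeta-1}\,d\zeta,\quad z\in K.$$
By Runge's theorem in one variable, $1/(\zeta-1)$ is a uniform limit on $\de U$ of polynomials in $\zeta$ and $1/\zeta$. Substituting one of these turns the integral into a finite linear combination of homogeneous terms of the Taylor series of $g$ at $0$.
\end{remark}

\begin{definition}
A holomorphic mapping $f\colon D\to\C^N$ is {\sl approximately invertible} if
$$\inf_{B\in\Aut\C^N}\|B\circ f-\id\|_K=0\quad\mbox{for every compact }K\subset D.$$
\end{definition}

\begin{lemma}\label{runge}
An approximately invertible mapping $f\colon D\to\C^N$ is univalent. If $D$ is Runge, so is $f(D)$.
\end{lemma}
\begin{proof}
Choose $B_j\in\Aut\C^N$ with $B_j\circ f\to\id$ uniformly on compacta. Since $z=\lim_jB_j(f(z))$, the mapping $f$ is injective, hence biholomorphic onto a domain. Let $D$ be Runge, and let $g\in\mathcal O(f(D))$, $K\subset D$ compact and $\eps>0$ be given. Take a polynomial $p$ with $\|p-g\circ f\|_K<\eps$. For large $j$ the entire function $p\circ B_j$ satisfies
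$\|p\circ B_j-g\|_{f(K)}=\|p\circ B_j\circ f-g\circ f\|_K<\eps$.
\end{proof}

\begin{theorem}\label{limit}
Let $\vp_{m,n}\colon D\to D$, for integers $0\leq m\leq n$, be approximately invertible mappings satisfying \eqref{evolution}. Then there are approximately invertible mappings $f_m\colon D\to\C^N$ with $f_m=f_n\circ\vp_{m,n}$ for all $m\leq n$.
\end{theorem}
\begin{proof}
We choose inductively automorphisms $A_n$ of $\C^N$ and numbers $\eps_n>0$, starting from $A_0:=\id$ and $\eps_{-1}:=1$. We write $F_{m,n}:=A_n\circ\vp_{m,n}$.

Suppose that $A_n$ and $\eps_{n-1}$ are given. For $m\leq n$ the mapping $F_{m,n}$ is approximately invertible, so there is $B_{m,n}\in\Aut\C^N$ with $\|B_{m,n}\circ F_{m,n}-\id\|_{K_n}<2^{-n}$. These finitely many inequalities are stable under small perturbations. Thus we can choose $0<\eps_n\leq\eps_{n-1}/2$ such that, for all $m\leq n$ and all $F\colon D\to\C^N$,
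\begin{equation}\label{stable}
\|F-F_{m,n}\|_{K_n}\leq2\eps_n\quad\Longrightarrow\quad\|B_{m,n}\circ F-\id\|_{K_n}<2^{-n}.
\end{equation}
Next set $A_{n+1}:=A_n\circ B$ with $B\in\Aut\C^N$, so that
$$F_{m,n+1}=A_n\circ(B\circ\vp_{n,n+1})\circ\vp_{m,n},\quad m\leq n.$$
We take $B$ such that $B\circ\vp_{n,n+1}$ is close enough to the identity on the compact set $\bigcup_{m\leq n}\vp_{m,n}(K_n)$ to ensure
\begin{equation}\label{step}
\|F_{m,n+1}-F_{m,n}\|_{K_n}\leq\eps_n,\quad m\leq n.
\end{equation}
This completes the induction.

By \eqref{step} the limit $f_m:=\lim_nF_{m,n}$ exists uniformly on compacta, and $\|f_m-F_{m,n}\|_{K_n}\leq\sum_{k\geq n}\eps_k\leq2\eps_n$ for $n\geq m$. Hence $f_m$ is approximately invertible by \eqref{stable}. Letting $k\to\infty$ in $F_{m,k}=F_{n,k}\circ\vp_{m,n}$ gives $f_m=f_n\circ\vp_{m,n}$.
\end{proof}

\begin{remark}\label{credit1}
The scheme of correcting by one automorphism at each step is taken from \cite[Theorem 3.4]{ABW}; see also \cite{FS}. In \cite{ABW} the limit is shown to be injective by Hurwitz's theorem, and its image is shown to be Runge by means of two interlaced exhaustions. Here \eqref{stable} serves both purposes.
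\end{remark}

\section{The proof of Theorem \ref{main}}

It remains to invert the evolution family approximately. All we need to know about $\Aut\C^N$ is contained in the next lemma.

\begin{lemma}\label{velocity}
Let $N\geq2$. For every polynomial mapping $P\colon\C^N\to\C^N$ there are $S_h\in\Aut\C^N$, $h\in\C$, such that $S_h(z)$ is holomorphic in $(h,z)$ and $S_h=\id+hP+O(h^2)$ uniformly on compacta as $h\to0$.
\end{lemma}
\begin{proof}
Call $P$ a {\sl velocity} if such a family exists. If $S_h$ and $\tilde S_h$ have velocities $P$ and $\tilde P$, then $S_{ch}\circ\tilde S_h$ has velocity $cP+\tilde P$. So the velocities form a complex vector space, which is invariant under linear changes of coordinates.

The powers $(a_1z_1+\dots+a_Nz_N)^k$ span the homogeneous polynomials of degree $k$: expanding in $a$ shows that a linear functional which kills all of them kills every monomial. By linearity and a change of coordinates it is therefore enough to treat $P(z)=p(z_1)e_j$, where $p$ is a polynomial in one variable and $e_1,\dots,e_N$ is the standard basis.

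For $j\geq2$ take $S_h(z):=z+hp(z_1)e_j$. For $j=1$ write $(x,y):=(z_1,z_2)$, leave the other variables fixed, and put $u:=y+p(x)$. Consider the three families which send $(x,y)$ to
$$(x-hy,\ y),\qquad\big(x+hu,\ u-p(x+hu)\big),\qquad\big(x,\ e^{hp'(x)}u-p(x)\big).$$
They equal the identity at $h=0$. They consist of automorphisms, since the first is linear and invertible, and in the global coordinates $(x,u)$ the other two read $(x+hu,u)$ and $(x,e^{hp'(x)}u)$. Their velocities add up to
\[(-y,\,0)+\big(u,\,-p'(x)u\big)+\big(0,\,p'(x)u\big)=\big(p(x),\,0\big).\qedhere\]
\end{proof}

\begin{prop}\label{gronwall}
Let $G$ be a Herglotz vector field on a complete hyperbolic Runge domain $D\subset\C^N$, $N\geq2$. Then every mapping $\vp_{a,b}$ of its evolution family is approximately invertible.
\end{prop}
\begin{proof}
We may assume $a<b$. Fix a nonempty compact set $K\subset D$. For $t\in[a,b]$ write $\psi_t:=\vp_{a,t}$ and
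$$\delta(t):=\inf_{B\in\Aut\C^N}\|B\circ\psi_b-\psi_t\|_K.$$
Clearly $\delta(b)=0$, and we must show that $\delta(a)=0$.

Let $L_\rho$ be the closed $\rho$-neighbourhood of the compact set $\bigcup_{a\leq t\leq b}\psi_t(K)$. Fix $r>0$ with $L_{2r}\subset D$, and consider the integrable function $\ell:=C_{b,L_{2r}}/r$. By the Cauchy estimates, for a.a. $t\in[a,b]$,
\begin{equation}\label{cauchy}
\|dG_t(w)\|\leq\ell(t),\quad w\in L_r.
\end{equation}
Moreover $|\delta(t)-\delta(u)|\leq\|\psi_t-\psi_u\|_K\leq r\int_u^t\ell$ for $u\leq t$. Hence $\delta$ is absolutely continuous and $|\delta'|\leq r\ell$ almost everywhere. We claim that
\begin{equation}\label{key}
|\delta'(t)|\leq\ell(t)\,\delta(t)\quad\mbox{for a.a. }t\in[a,b].
\end{equation}

Where $\delta(t)\geq r$ this follows from $|\delta'|\leq r\ell$. So fix $t\in(a,b)$ such that $\delta(t)<r$, the derivative $\delta'(t)$ exists, and both \eqref{expansion} (with $s=a$) and \eqref{cauchy} hold. Let $\eps>0$. Since $D$ is Runge, there is a polynomial mapping $P$ with $\|P-G_t\|_{L_r}\leq\eps$. Let $S_h$ be given by Lemma \ref{velocity}. For real $h\to0$,
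$$\omega(h):=\|S_h-\id-hP\|_{L_r}+\|\psi_{t+h}-\psi_t-h\,G_t\circ\psi_t\|_K=o(h).$$
Take any $F=B\circ\psi_b$, $B\in\Aut\C^N$, with $\|F-\psi_t\|_K<r$. For $z\in K$ the segment from $\psi_t(z)$ to $F(z)$ lies in $L_r$. Since $S_h\circ B$ is an automorphism,
\begin{align*}
\delta(t+h)&\leq\|S_h\circ F-\psi_{t+h}\|_K\\
&\leq\|F-\psi_t\|_K+|h|\,\|P\circ F-G_t\circ\psi_t\|_K+\omega(h)\\
&\leq\big(1+|h|\ell(t)\big)\|F-\psi_t\|_K+|h|\eps+\omega(h).
\end{align*}
The error $\omega(h)$ does not depend on $B$. Taking the infimum over $B$ we find
$$\delta(t+h)-\delta(t)\leq|h|\big(\ell(t)\delta(t)+\eps\big)+\omega(h).$$
Divide by $|h|$, let $h\to0$ from either side, and then let $\eps\to0$. This proves \eqref{key}.

By \eqref{key} the absolutely continuous function $\delta(t)\exp\int_a^t\ell$ is nondecreasing. It is nonnegative and vanishes at $b$, so $\delta(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
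Let $(\vp_{s,t})$ be the evolution family of $G$. We first find univalent mappings $f_m\colon D\to\C^N$, $m=0,1,2,\dots$, with Runge images, such that $f_m=f_n\circ\vp_{m,n}$ for $m\leq n$.

For $N\geq2$ they are given by Proposition \ref{gronwall}, Theorem \ref{limit} and Lemma \ref{runge}, because $D$ is Runge by Remark \ref{starlike}.

For $N=1$ we use the classical rescaling (cf. \cite{Pommerenke,CDG}). The domain $D$ is conformally a disc. By Koebe's theorem, the univalent functions on $D$ with a given value and a given nonzero derivative at a given point form a compact family. Fix $z_0\in D$, and let $A_n$ be the affine map such that $A_n\circ\vp_{0,n}$ has value $0$ and derivative $1$ at $z_0$. For $n\geq m$ the function $A_n\circ\vp_{m,n}$ has value $0$ and derivative $1/\vp_{0,m}'(z_0)$ at $\vp_{0,m}(z_0)$. Along a diagonal subsequence, $A_n\circ\vp_{m,n}$ thus converges for every $m$ to a univalent $f_m$, and the relations $f_m=f_k\circ\vp_{m,k}$ follow from \eqref{evolution}. The images are simply connected, hence Runge.

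Now, for any $N$, put $f_t:=f_n\circ\vp_{t,n}$, where $n\geq t$ is an integer. These mappings do not depend on $n$, are univalent, and satisfy \eqref{functional}. By Proposition \ref{equivalence} the family $(f_t)$ has order $d$ and solves \eqref{PDE}.

The domain $R$ is the increasing union of the Runge domains $f_m(D)$. Each compact subset of $R$ lies in one of them, so $R$ is Runge. A complete hyperbolic domain of $\C^N$ is pseudoconvex \cite[Chapter V]{Kobayashi}, that is, Stein. So each $f_m(D)$ is Stein. By the Behnke--Stein theorem \cite{BS}, an increasing union of Stein domains of $\C^N$ is Stein. Hence $R$ is Stein.

Finally, let $(g_t)$ be any solution. By Proposition \ref{equivalence},
$$(g_t\circ f_t^{-1})\circ f_s=g_t\circ\vp_{s,t}=g_s,\quad 0\leq s\leq t.$$
So the mappings $g_t\circ f_t^{-1}\colon f_t(D)\to\C^N$ extend one another. They define a holomorphic $\Phi\colon R\to\C^N$ with $g_t=\Phi\circ f_t$ for all $t\geq0$.
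\end{proof}

\begin{remark}\label{credit2}
Lemma \ref{velocity} is a weak form of the decomposition of polynomial vector fields into shears and overshears, due to Anders\'en and Lempert \cite{Andersen,AL}. Its proof is short because we allow the nonlinear coordinates $(x,u)$. The idea of approximating a flow by automorphisms through such a decomposition of its generator belongs to \cite{AL} and to Forstneri\v{c} and Rosay \cite{FR}, and Proposition \ref{gronwall} is a statement of their type. Instead of discretizing time, we differentiate the distance to a set. This device comes from the Nagumo--Bony--Brezis theorem on flow-invariant sets (see \cite{Redheffer}). It uses one time $t$ at once, so it does not matter that $G$ is only measurable in $t$.
\end{remark}

\section{Beyond starlike domains}

Starlikeness served only to make $D$ Runge (for $N=1$, simply connected). Our proof therefore gives Theorem \ref{main} on every complete hyperbolic Runge domain, an extension already contained in \cite[Theorem 1.10]{GP} and, for $N=1$, in \cite{CDG}. For existence alone, an assumption on the vector field suffices.

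\begin{prop}
Let $G$ be a Herglotz vector field of order $d$ on a complete hyperbolic domain $D\subset\C^N$, $N\geq2$. Suppose that for a.a. $t$ the field $G_t$ is a limit of polynomial mappings, uniformly on compacta of $D$. Then \eqref{PDE} has a univalent solution of order $d$ with values in $\C^N$.
\end{prop}
\begin{proof}
In Proposition \ref{gronwall} the Runge property was used only to choose $P$, so the $\vp_{a,b}$ are still approximately invertible. The mappings $f_n$ of Theorem \ref{limit} are univalent by Lemma \ref{runge}, and Proposition \ref{equivalence} applies to $f_t:=f_n\circ\vp_{t,n}$, $n\geq t$.
\end{proof}

When $D$ is Runge and $N\geq2$, Proposition \ref{gronwall} and Lemma \ref{runge} also show that every $\vp_{s,t}(D)$ is Runge. In \cite{ABW} this fact must be obtained first, from the Docquier--Grauert theorem, because it is a hypothesis of the Anders\'en--Lempert theorem. Here it is a consequence of the argument.

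\begin{thebibliography}{99}

\bibitem{Andersen} E. Anders\'en, {\sl Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem{AL} E. Anders\'en and L. Lempert, {\sl On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{AB} L. Arosio and F. Bracci, {\sl Infinitesimal generators and the Loewner equation on complete hyperbolic manifolds}, Anal. Math. Phys. \textbf{1} (2011), 337--350.

\bibitem{ABHK} L. Arosio, F. Bracci, H. Hamada and G. Kohr, {\sl An abstract approach to Loewner chains}, J. Anal. Math. \textbf{119} (2013), 89--114, arXiv:1002.4262.

\bibitem{ABW} L. Arosio, F. Bracci and E. F. Wold, {\sl Solving the Loewner PDE in complete hyperbolic starlike domains of $\C^N$}, Adv. Math. \textbf{242} (2013), 209--216, arXiv:1207.2721.

\bibitem{BS} H. Behnke and K. Stein, {\sl Konvergente Folgen von Regularit\"atsbereichen und die Meromorphiekonvexit\"at}, Math. Ann. \textbf{116} (1939), 204--216.

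\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, {\sl Evolution families and the Loewner equation II: complex hyperbolic manifolds}, Math. Ann. \textbf{344} (2009), 947--962.

\bibitem{CG} S. Chatterjee and S. Gorai, {\sl Approximations on certain domains of $\C^n$}, arXiv:2208.11107.

\bibitem{CDG} M. D. Contreras, S. D\'iaz-Madrigal and P. Gumenyuk, {\sl Loewner chains in the unit disk}, Rev. Mat. Iberoam. \textbf{26} (2010), 975--1012.

\bibitem{DG} F. Docquier and H. Grauert, {\sl Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960), 94--123.

\bibitem{ElKasimi} A. El Kasimi, {\sl Approximation polyn\^omiale dans les domaines \'etoil\'es de $\C^n$}, Complex Variables Theory Appl. \textbf{10} (1988), 179--182.

\bibitem{FS} J. E. Forn\ae ss and B. Stens\o nes, {\sl Stable manifolds of holomorphic hyperbolic maps}, Internat. J. Math. \textbf{15} (2004), 749--758.

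\bibitem{FR} F. Forstneri\v{c} and J.-P. Rosay, {\sl Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349; erratum, \textbf{118} (1994), 573--574.

\bibitem{GP} S. Gorai and G. Paul, {\sl Runge embeddings, approximation of biholomorphisms on Stein manifolds, and the Loewner PDE}, preprint (2026), arXiv:2608.22502.

\bibitem{GHK} I. Graham, H. Hamada and G. Kohr, {\sl Parametric representation of univalent mappings in several complex variables}, Canad. J. Math. \textbf{54} (2002), 324--351.

\bibitem{Hamada} H. Hamada, {\sl Approximation properties on spirallike domains of $\C^n$}, Adv. Math. \textbf{268} (2015), 467--477.

\bibitem{Kobayashi} S. Kobayashi, {\sl Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, New York, 1970.

\bibitem{Kufarev} P. P. Kufarev, {\sl On one-parameter families of analytic functions} (in Russian), Mat. Sb. \textbf{13} (1943), 87--118.

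\bibitem{Loewner} Ch. Loewner, {\sl Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises}, Math. Ann. \textbf{89} (1923), 103--121.

\bibitem{Pf} J. A. Pfaltzgraff, {\sl Subordination chains and univalence of holomorphic mappings in $\C^n$}, Math. Ann. \textbf{210} (1974), 55--68.

\bibitem{Pommerenke} Ch. Pommerenke, {\sl \"Uber die Subordination analytischer Funktionen}, J. Reine Angew. Math. \textbf{218} (1965), 159--173.

\bibitem{Redheffer} R. M. Redheffer, {\sl The theorems of Bony and Brezis on flow-invariant sets}, Amer. Math. Monthly \textbf{79} (1972), 740--747.

\end{thebibliography}

\end{document}
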